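\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ZN}{\Z^\omega}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\cofM}{\operatorname{cof}(\mathcal{M})}
\newcommand{\BO}{\Omega_{\mathrm{Borel}}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\ufin}{\mathsf{U}_{fin}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title[Generic sequences and additivity]
{Generic sequences and the additivity of selection properties}
\author{Claude}
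\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for open and Borel covers at once, of the theorem of
Bartoszy\'nski, Shelah and Tsaban that if $\covM=\fc$, then the union of two
sets satisfying $\sone(\Omega,\Omega)$ may fail to satisfy
$\ufin(\Gamma,\Omega)$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BST} Bartoszy\'nski, Shelah and Tsaban showed that if $\covM=\fc$,
then no property between $\sone(\Omega,\Omega)$ and $\ufin(\Gamma,\Omega)$ is
preserved by finite unions, thereby solving a problem from \cite{coc2}.
Their Theorem~4 concerns open covers, and their stronger Theorem~7 concerns
Borel covers. Sets as in the open case were also constructed by Scheepers
\cite{Sch} and others; see \cite{add} for the history.

The proofs in \cite{BST,add} make a selection from each suitable sequence of
covers during a transfinite construction, and maintain by induction that all
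these selections remain $\w$-covers. For Borel covers this requires a theory
of \emph{$\w$-fat} covers, which originates in \cite{CBC} and is still the
tool used in \cite{PSZ}.

The construction below does not mention covers and carries no inductive
hypothesis. We just choose each real generically over the earlier ones.
Given a sequence of covers, one of these reals then turns out to be a
selector. The reason is the Kuratowski--Ulam theorem, which applies to Borel
sets as readily as to open ones.

\section{Preliminaries}

We work in the group $\ZN$. It is homeomorphic to the space of irrationals, so
its subsets may be regarded as sets of reals. All covers of a space $X$ are
countable and consist of subsets of $X$. An \emph{$\w$-cover} is a family of
proper subsets of $X$ such that every finite subset of $X$ lies in one of
them. A \emph{$\gamma$-cover} is an infinite family such that every point of
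$X$ lies in all but finitely many of its members. We write $\cO$, $\Omega$,
$\Gamma$ and $\BO$ for the classes of open covers, open $\w$-covers, open
$\gamma$-covers and Borel $\w$-covers. Two such classes $\cA,\cB$ determine the
following properties of $X$.
\begin{description}
\item[$\sone(\cA,\cB)$] Whenever $\cU_0,\cU_1,\ldots\in\cA$, one can choose
$U_n\in\cU_n$ with $\{U_n:n\in\w\}\in\cB$.
\item[$\ufin(\cA,\cB)$] Whenever $\cU_0,\cU_1,\ldots\in\cA$ have no finite
subcovers, one can choose finite $\cV_n\subseteq\cU_n$ with
$\{\bigcup\cV_n:n\in\w\}\in\cB$.
\end{description}
Clearly $\sone(\BO,\BO)$ implies $\sone(\Omega,\Omega)$.

Let $\fc=2^{\aleph_0}$. The least number of meager sets that cover $\ZN$
(equivalently, $2^\w$) is $\covM$, and the least size of a cofinal family of
meager sets is $\cofM$.

We need one classical fact \cite[Theorem 8.41]{Kechris}, and recall its proof.

\begin{theorem}[Kuratowski--Ulam]\label{KU}
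Let $P,Q$ be Polish spaces and $A\subseteq P\times Q$.
\begin{enumerate}
\item If $A$ is meager, then $\{q:(p,q)\in A\}$ is meager for comeager many $p$.
\item If $A$ is Borel and $\{p:(p,q)\in A\}$ is meager for every $q$, then $A$
is meager.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We may assume that $A$ is closed and nowhere dense. For each nonempty
basic open $V\subseteq Q$, the set $\{p:\{p\}\times V\subseteq A\}$ is closed
and nowhere dense. For $p$ outside these countably many sets, the section of
$A$ at $p$ is closed and has empty interior.

(2) Otherwise, by the Baire property, $A$ is comeager in a nonempty open
rectangle $U\times V$. By (1), with the factors exchanged, the section of $A$
at some $q\in V$ is comeager in $U$, a contradiction.
\end{proof}

\section{Failure of additivity}

\begin{theorem}[Bartoszy\'nski--Shelah--Tsaban]\label{main}
If $\covM=\fc$, then there are sets $X,Y\subseteq\ZN$, both satisfying
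$\sone(\BO,\BO)$, whose union does not satisfy $\ufin(\Gamma,\Omega)$.
\end{theorem}

\begin{proof}
Let $S$ be the Polish space of finite sequences of elements of $\ZN$, that is,
the topological sum of the powers $(\ZN)^k$, $k\in\w$. The empty sequence is an
isolated point of $S$, and we identify the rest of $S$ with $\ZN\times S$. Say
that $s\in S$ \emph{escapes} a set $A\subseteq S$ if
\[
A_s=\{t\in S:s\cat t\in A\}
\]
is meager. In this case:
\begin{enumerate}
\item[(a)] $s\notin A$, since a meager set cannot contain the empty sequence;
\item[(b)] $s\cat x$ escapes $A$ for comeager many $x\in\ZN$, by
Theorem~\ref{KU}(1).
\end{enumerate}

List the Borel subsets of $S$ as $\la A^\beta:\beta<\fc\ra$. Call a sequence
$\la x_\alpha:\alpha<\fc\ra$ in $\ZN$ \emph{generic} if for all
$\beta\le\alpha<\fc$ and all finite sequences $s$ from
$\{x_\xi:\xi<\alpha\}$,
\begin{equation}\label{gen}
\text{if $s$ escapes $A^\beta$, then so does $s\cat x_\alpha$.}\tag{$*$}
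\end{equation}

\begin{lemma}\label{select}
If $\la x_\alpha:\alpha<\fc\ra$ is generic, then
$X=\{x_{\alpha+1}:\alpha<\fc\}$ satisfies $\sone(\BO,\BO)$.
\end{lemma}

\begin{proof}
Let $\cU_n=\{U^n_m\cap X:m\in\Z\}$, $n\in\w$, be $\w$-covers of $X$, where the
sets $U^n_m\subseteq\ZN$ are Borel. Write $s\subseteq U$ if all terms of $s$
are in $U$. Say that $z\in\ZN$ \emph{misses} $s\in S$ if
\[
\text{for every $n$:\quad $s\subseteq U^n_m$ for some $m$, but }
s\not\subseteq U^n_{z(n)}.
\]
For a fixed $s$, the set of all $z$ that miss $s$ is nowhere dense. Indeed, if
this set is nonempty, then any string of integers, of length $n$ say, can be
extended by an $m$ with $s\subseteq U^n_m$, and no $z$ beginning with the
extended string misses $s$. Hence, by Theorem~\ref{KU}(2), every sequence of
length $k$ escapes the Borel set
\[
B^k=\{s\cat z\cat t: s,t\in S,\ |s|=k,\text{ and $z$ misses }s\cat t\}.
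\]

As $\fc$ has uncountable cofinality, there is a limit ordinal $\lambda<\fc$ such
that all the sets $B^k$ are listed before $\lambda$. We claim that the sets
$U^n_{x_\lambda(n)}\cap X$, $n\in\w$, form an $\w$-cover of $X$.

Arrange a given finite subset of $X$ in increasing order of indices. These are
successor ordinals, so the resulting sequence is $s\cat t$, where the indices
in $s$ are below $\lambda$ and those in $t$ are above $\lambda$. We know that
$s$ escapes $B^{|s|}$. Applying \eqref{gen} to $x_\lambda$ and then to each term
of $t$ in turn, we see that $s\cat x_\lambda\cat t$ escapes $B^{|s|}$. By (a),
$x_\lambda$ does not miss $s\cat t$. Since every $\cU_n$ is an $\w$-cover of
$X$, this means that $s\cat t\subseteq U^n_{x_\lambda(n)}$ for some $n$.
\end{proof}

Fix $\la f_\alpha:\alpha<\fc\ra$ in $\ZN$ with
$\{f_{\alpha+1}:\alpha<\fc\}=\ZN$. We choose two generic sequences
$\la x_\alpha:\alpha<\fc\ra$ and $\la y_\alpha:\alpha<\fc\ra$ with
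$x_\alpha+y_\alpha=f_\alpha$. By (b), at stage $\alpha$ condition \eqref{gen}
asks each of $x_\alpha$ and $y_\alpha$ to belong to at most
$|\alpha|+\aleph_0$ comeager sets. The map $x\mapsto f_\alpha-x$ is a
homeomorphism and $|\alpha|+\aleph_0<\covM$, so there is $x_\alpha$ such that
both $x_\alpha$ and $y_\alpha=f_\alpha-x_\alpha$ are as required. By
Lemma~\ref{select}, the sets
\[
X=\{x_{\alpha+1}:\alpha<\fc\}\quad\text{and}\quad
Y=\{y_{\alpha+1}:\alpha<\fc\}
\]
satisfy $\sone(\BO,\BO)$. Moreover, $X+Y=\ZN$.

Finally, let $W^n_m=\{z\in X\cup Y:z(n)\le m\}$. Since $X+Y=\ZN$, none of these
sets is all of $X\cup Y$. Thus each $\cW_n=\{W^n_m:m\in\w\}$, being an increasing
open cover, is a $\gamma$-cover with no finite subcover. Given finite
$\cV_n\subseteq\cW_n$, take $g\in\w^\w$ with $\bigcup\cV_n\subseteq W^n_{g(n)}$,
and then $x\in X$ and $y\in Y$ with $x(n)+y(n)>2g(n)$ for all $n$. No set
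$\bigcup\cV_n$ contains both $x$ and $y$, so $\ufin(\Gamma,\Omega)$ fails for
$X\cup Y$.
\end{proof}

\section{A variation}

A set is \emph{$\kappa$-Luzin} if it has at least $\kappa$ elements, but fewer
than $\kappa$ in each meager set. For open covers, the next theorem is due to
Szewczak and Wi\'sniewski \cite[Theorem 2.1]{SW}, who build on \cite{STZ} and
use scales with respect to two ultrafilters. The proof above gives the Borel
version with little change.

\begin{theorem}\label{cof}
If $\covM=\cofM=\kappa$ and $\kappa$ is regular, then there are $\kappa$-Luzin
sets $X,Y\subseteq\ZN$ satisfying $\sone(\BO,\BO)$ such that $X\cup Y$ fails
$\ufin(\Gamma,\Omega)$ and $X\times Y$ fails Menger's property
$\ufin(\Gamma,\cO)$.
\end{theorem}

\begin{proof}
Carry out the same construction in $\kappa$ steps. Now let
$\la A^\beta:\beta<\kappa\ra$ list a cofinal family of meager subsets of $S$, and
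choose the functions $f_\alpha$ so that every element of $\ZN$ is everywhere
below some $f_{\alpha+1}$. The latter is possible because the dominating number
is at most $\cofM$ \cite{BJ}. The empty sequence escapes every $A^\beta$.
Therefore, by \eqref{gen} and (a),
\begin{equation}\label{tail}
\la x_{\alpha_0},\dots,x_{\alpha_j}\ra\notin A^\beta
\quad\text{whenever }\beta\le\alpha_0<\dots<\alpha_j<\kappa.\tag{$**$}
\end{equation}
In particular, a meager subset of $\ZN$ (for example, a singleton) contains
$x_\alpha$ for only boundedly many $\alpha$. So $X$ is $\kappa$-Luzin.

Given Borel $\w$-covers of $X$, define the sets $B^k$ as before. Since $\kappa$
is regular and uncountable, closing off in $\w$ steps gives a limit
$\lambda<\kappa$ such that, for every finite sequence $s$ from
$\{x_\xi:\xi<\lambda\}$, the meager set $(B^{|s|})_s$ is contained in some
$A^\beta$ with $\beta<\lambda$. For $s$ and $t$ as in the proof of
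Lemma~\ref{select}, \eqref{tail} gives $s\cat x_\lambda\cat t\notin B^{|s|}$, so
again $x_\lambda$ selects an $\w$-cover. The same applies to $Y$.

The argument for $X\cup Y$ used only that every function is everywhere below an
element of $X+Y$. For the same reason, the $\gamma$-covers of $X\times Y$ by the
sets $\{(x,y):x(n)+y(n)\le m\}$, $m\in\w$, witness the failure of
$\ufin(\Gamma,\cO)$.
\end{proof}

\begin{rem}
1. Writing $f_\alpha$ as a sum of two generic points, and the use of this to
refute $\ufin(\Gamma,\Omega)$, are taken from \cite{coc2,BST}. So is the
observation that only a meager set of selectors can miss a given finite set,
which is applied there to sets of size less than $\covM$.

2. In forcing terms, Lemma~\ref{select} rests on the symmetry of mutual
genericity: $x_\lambda$ behaves as a Cohen real over finitely many points of $X$,
even over those chosen after it. It is noted in \cite{coc2} that adding Cohen
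reals produces a Luzin set satisfying $\sone(\Omega,\Omega)$, and Cohen reals
also serve as selectors in \cite{ST}. Our generic sequences are a variant of
Todor\v{c}evi\'c's strongly Luzin sets \cite{Tod} (see also \cite{KRS}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah,
\emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BST} T. Bartoszy\'nski, S. Shelah and B. Tsaban,
\emph{Additivity properties of topological diagonalizations},
J. Symbolic Logic \textbf{68} (2003), 1254--1260.

\bibitem{coc2} W. Just, A. W. Miller, M. Scheepers and P. J. Szeptycki,
\emph{The combinatorics of open covers (II)},
Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{Kechris} A. S. Kechris,
\emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KRS} M. Kojman, A. Rinot and J. Stepr\=ans,
\emph{Ramsey theory over partitions III: Strongly Luzin sets and partition
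relations}, arXiv:2104.09148.

\bibitem{PSZ} M. Pawlikowski, P. Szewczak and L. Zdomskyy,
\emph{Scales, products and the second row of the Scheepers diagram},
arXiv:2503.18615.

\bibitem{Sch} M. Scheepers,
\emph{The length of some diagonalization games},
Arch. Math. Logic \textbf{38} (1999), 103--122.

\bibitem{ST} M. Scheepers and F. D. Tall,
\emph{Lindel\"of indestructibility, topological games and selection principles},
Fund. Math. \textbf{210} (2010), 1--46.

\bibitem{CBC} M. Scheepers and B. Tsaban,
\emph{The combinatorics of Borel covers},
Topology Appl. \textbf{121} (2002), 357--382.

\bibitem{STZ} P. Szewczak, B. Tsaban and L. Zdomskyy,
\emph{Finite powers and products of Menger sets}, arXiv:1903.03170.

\bibitem{SW} P. Szewczak and G. Wi\'sniewski,
\emph{Products of Luzin-type sets with combinatorial properties},
arXiv:1903.05208.

\bibitem{Tod} S. Todor\v{c}evi\'c,
\emph{Partition Problems in Topology},
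Contemp. Math. \textbf{84}, Amer. Math. Soc., 1989.

\bibitem{add} B. Tsaban,
\emph{Additivity numbers of covering properties}, arXiv:math/0604451.

\end{thebibliography}

\end{document}
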